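\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\Dw}{D_{\mathrm{w}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ts}{\par\medskip\noindent\textbf{Proof.}\ \ }

\begin{document}

\title[The anticanonical system on the moduli space of marked cubics]
{The anticanonical system on the moduli space of marked cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Geemen identified the linear system on Naruki's toric model which gives
the Allcock--Freitag embedding of the moduli space of marked cubic surfaces
in $\PP^9$. We give a short proof of his theorem by showing that his Laurent
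polynomials and the automorphic forms of Allcock and Freitag both give the
complete anticanonical system. We also prove that this system is very ample,
by a hand computation in a single affine chart.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\cM$ be the moduli space of semistable marked cubic surfaces, a normal
projective fourfold with an action of the Weyl group $W(E_6)$. Allcock,
Carlson and Toledo \cite{ACT} proved that $\cM$ is a compactified ball
quotient, and Allcock and Freitag \cite{AF} embedded it in $\PP^9$ by a ten
dimensional space $W$ of automorphic forms. In another form, this map goes
back to Coble \cite{Co}.

Naruki \cite{N} built a resolution $\cC$ of $\cM$ from the adjoint torus $T$
of type $D_4$. Let $V$ be the space of those linear combinations of $1$ and the
24 root characters of $T$ which vanish to order at least three at the identity.
The main theorem of van Geemen's paper (\cite{vG}, Theorem 5.7) says that $V$
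defines a $W(E_6)$-equivariant morphism
$$
F:\cC\longrightarrow\cM\subset\PP^9,
$$
namely the contraction of the 40 cusp divisors followed by the embedding of
Allcock and Freitag. His proof uses Naruki's formulas for the birational action
of $W(E_6)$ on $T$ to label the 36 boundary divisors and to define operators
on $V$, and checks by computer that these give a representation. It then
matches the divisor of an element of $V$ with that of an element of $W$ and
quotes the embedding theorem of \cite{AF}, which itself depends on a large
computer enumeration (\cite{AF}, Theorem 3.4). Later, Colombo, van Geemen and
Looijenga developed the theory of Coble's covariants in terms of root systems
and, by relating it to Naruki's model, proved that the covariants form a
complete linear system which embeds $\cM$ (\cite{CGL}, \S 5). A construction by
resolving Coble's rational map is sketched in \cite{DGK}, \S 2.

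Here we prove van Geemen's theorem (Theorem \ref{main}) by showing that
$$
V\;\cong\;H^0(\cM,-K_\cM)\;\cong\;W.
$$
The first isomorphism holds because the conditions defining $V$ say exactly
that $f$ times the invariant $4$-vector field of $T$ has no poles on $\cM$.
Thus $W(E_6)$ acts on $V$ with nothing to verify. The second is a count of
weights. We need no formulas for the action of $W(E_6)$, no labelling of
divisors, no covariants and no information on the zeros of the forms in $W$.

A reader who quotes the embedding theorem, as \cite{vG} does, can stop after
section \ref{ball}. In section \ref{emb} we prove that theorem as well: the map
is an isomorphism on one affine chart, and the translates of this chart cover
the \emph{image}, which rules out base points. Apart from general algebraic
geometry, the results we quote are stated in \ref{naruki}, \ref{weyl} and
\ref{forms}.

The closest antecedent of our approach is the paper \cite{CG} of Colombo and
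van Geemen. They compute $K_\cC$ from Naruki's blow ups, just as we do in
\ref{anti}, and they also compute the class of $F^*\cO(1)$. Their two formulas
show that this class is anticanonical modulo cusp divisors, but the second one
is deduced from \cite{AF} and from the theorem to be proved here. Borcherds'
form has also been used before to compute canonical classes of ball quotients,
see for example \cite{CGHL}.

\section{The moduli space and its toric model}

\subsection{The torus.}\label{torus}
We mostly keep the notation of \cite{vG}; for toric varieties see \cite{Fu}.
The root system $D_4=\{\pm e_i\pm e_j:i<j\}$ spans the lattice
$$
M=\Big\{m=\sum m_ie_i\in\ZZ^4:\ \sum m_i\ \text{is even}\Big\}.
$$
Let $T=\operatorname{Hom}(M,\CC^*)$, with identity element $e$, and let $f_m$
be the character given by $m\in M$. The characters $\lambda,\mu,\nu,\rho$ given
by $e_1-e_2$, $e_3+e_4$, $e_3-e_4$, $e_2-e_3$ are coordinates on $T$.

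The fan of Weyl chambers defines a smooth projective toric variety $\tT$. In
the basis $\epsilon_i$ dual to the $e_i$, the primitive generators of its edges
are the elements of
$$
S=\{\pm\epsilon_i\}\cup
\{(\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\epsilon_4)/2\}
\qquad\text{and}\qquad
R=\{\pm\epsilon_i\pm\epsilon_j:i<j\}.
$$
We write $V(\tau)$ for the divisor belonging to $\tau\in S\cup R$, and $D_S$,
$D_R$ for the sums of the $V(\tau)$ over $S$ and over $R$. The order of
$f=\sum c_mf_m\in\CC[T]$ along $V(\tau)$ is
$$
\ord_\tau(f)=\min\{\langle\tau,m\rangle:\ c_m\neq0\},
$$
and its order of vanishing at $e$ is denoted by $m_e(f)$.

\subsection{Naruki's construction.}\label{naruki}
There are birational morphisms of normal projective varieties, all smooth
except $\cM$ (\cite{N}, \S\S 10--12; see also \cite{CG}, \S 1 and \cite{DGK},
\S 2):
$$
\cM\stackrel{c}{\longleftarrow}\cC\stackrel{r}{\longleftarrow}\hat T
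\longrightarrow\tT.
$$
One obtains $\hat T$ from $\tT$ by blowing up first $e$, then 12 curves and
finally 16 surfaces. The divisor created by the first blow up is denoted by
$\Dw$. The divisors contracted by $r$ are precisely the 12 created by blowing
up the curves. The 16 divisors created by blowing up the surfaces and the 24
divisors $V(\tau)$, $\tau\in R$, give the 40 \emph{cusp divisors} of $\cC$. The
morphism $c$ contracts these to 40 points, the \emph{cusps}, and is an
isomorphism elsewhere.

We identify the function fields of these varieties, and we use the same name
for a divisor and its strict transforms.

\subsection{The Weyl group.}\label{weyl}
The group $W(E_6)$ acts biregularly on $\cC$ and $\cM$, and $c$ is equivariant.
Its reflection subgroup $W(D_4)$ acts on $\CC(T)$ through the usual action on
$M$ (\cite{N}). In particular the element $\gamma=-1$ of $W(D_4)$, a product of
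four reflections, acts on $T$ by inversion. The quotient $\cM/W(E_6)$ is the
moduli space of semistable cubic surfaces, which is the weighted projective
space $\PP(1,2,3,4,5)$ (see \cite{DGK}, \S 2).

The irreducible representations of $W(E_6)$ of dimension at most ten are the
trivial one, the determinant, two of dimension six and one of dimension ten
(\cite{Fra}).

\section{The vector space $V$}

\subsection{Definition.}\label{defV}
For $n\geq0$ let
$$
H_n=\{f\in\CC[T]:\ \ord_\tau(f)\geq-n\ \text{ for all }\tau\in S\},
\qquad H=H_1.
$$
Every element of $R$ is a sum of two elements of $S$, so
$H=H^0(\tT,\cO(D_S+2D_R))$. Van Geemen's space is
$$
V=\{f\in H:\ m_e(f)\geq3\}.
$$

\subsection{Lemma.}\label{roots}
The space $H_n$ is spanned by the $f_m$ for which $m$ is a sum of at most $n$
roots. Hence $1$ and the 24 root characters are a basis of $H$, and $H_n$ is
spanned by products of $n$ elements of $H$.

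\ts
By \ref{torus}, $H_n$ is spanned by the $f_m$ with $|m_i|\leq n$ for all $i$
and $\sum|m_i|\leq2n$. A sum of at most $n$ roots satisfies these inequalities.
For the converse we use induction on $n$. Signed permutations preserve $M$, the
roots and the inequalities, so we may assume
$m_1\geq m_2\geq m_3\geq m_4\geq0$. If $m_2=0$, then $m_1$ is even and
$m=\frac{m_1}{2}(e_1+e_2)+\frac{m_1}{2}(e_1-e_2)$ is a sum of $m_1\leq n$
roots. If $m_2>0$, then $m-(e_1+e_2)$ satisfies the inequalities for $n-1$,
because $m_3\leq2n/3<n$.
\qed

\subsection{Coordinates.}\label{coord}
Regard the $e_i$ as linear forms on the Lie algebra of $T$, so that
$f_m=\exp(m)$, and put
$$
u_1,u_2=(e_1\pm e_2)/2,\qquad u_3,u_4=(e_3\pm e_4)/2,\qquad
x_i=\sinh u_i,\qquad y_i=\cosh u_i.
$$
The $u_i$ are analytic coordinates at $e$. The roots are the $\pm2u_i$ and the
$\pm u_1\pm u_2\pm u_3\pm u_4$, and their characters are
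$1+2x_i^2\pm2x_iy_i$ and $\prod(y_i\pm x_i)$. So another basis of $H$ consists
of the 25 functions
$$
1,\qquad x_iy_i,\qquad x_i^2,\qquad
p_I=\prod_{i\in I}x_i\prod_{i\notin I}y_i\quad(I\subset\{1,2,3,4\}).
$$
In this basis the dimension count of \cite{vG}, 4.6 can be done by inspection.

\subsection{Lemma.}\label{basis}
The following ten functions, where $\{i,j,k,l\}=\{1,2,3,4\}$, are a basis of
$V$:
$$
\begin{array}{ll}
h=x_1x_2x_3x_4,\qquad&g=2y_1y_2y_3y_4-2-\sum x_i^2,\\[4pt]
a_i=y_ix_jx_kx_l,&b_i=x_iy_jy_ky_l-x_iy_i.
\end{array}
$$

\ts
They vanish to order at least three at $e$, since $x_i=u_i+O(u_i^3)$ and
$y_i=1+u_i^2/2+O(u_i^4)$. By \ref{coord}, they form a basis of $H$ together
with the 15 functions $1$, $x_iy_i$, $x_i^2$, $p_{\{i,j\}}$. Modulo terms of
order at least three, the latter are the linearly independent monomials $1$,
$u_i$, $u_i^2$, $u_iu_j$.
\qed

\section{The anticanonical system and the action of $W(E_6)$}

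\subsection{}
As $\cM$ is normal, $H^0(\cM,-K_\cM)$ is the space of rational $4$-vector
fields which have no pole along any prime divisor of $\cM$. Every automorphism
of $\cM$ acts linearly on this space. Let
$$
\theta=\lambda\partial_\lambda\wedge\mu\partial_\mu\wedge
\nu\partial_\nu\wedge\rho\partial_\rho .
$$

\subsection{Proposition.}\label{anti}
The map $f\mapsto f\theta$ is an isomorphism $V\to H^0(\cM,-K_\cM)$.

\ts
The prime divisors of $\cM$ correspond to those of $\hat T$ which are not
contracted by $c\circ r$, and $c\circ r$ is an isomorphism at their generic
points. By \ref{naruki} they are the prime divisors of $T$, the $V(\tau)$ with
$\tau\in S$, and $\Dw$. The field $\theta$ has neither zeros nor poles on $T$,
and it has a simple zero along each $V(\tau)$ (\cite{Fu}, \S 4.3). It has a
pole of order three along $\Dw$, because the Jacobian of the blow up of a point
in a smooth fourfold vanishes to order three on the exceptional divisor. So a
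rational $4$-vector field $f\theta$ has no poles on $\cM$ if and only if
$f\in\CC[T]$, $\ord_\tau(f)\geq-1$ for $\tau\in S$, and $m_e(f)\geq3$.
\qed

\subsection{Corollary.}\label{irr}
The group $W(E_6)$ acts linearly on $V$, and the rational map
$\Phi:\cM\dashrightarrow\PP^9$ defined by $V$ is equivariant. The
representation $V$ is irreducible.

\ts
The first sentence follows from \ref{anti}. The inversion $\gamma$ fixes
$\theta$ and changes the signs of the $u_i$, so it acts as $-1$ on the eight
functions $a_i,b_i$. If $V$ were reducible, then by \ref{weyl} it would be a
sum of one dimensional representations and at most one of dimension six. As
$\gamma$ acts trivially on the former, its $(-1)$-eigenspace would have
dimension at most six.
\qed

\section{The ball quotient}\label{ball}

\subsection{Automorphic forms.}\label{forms}
Let $\zeta$ be a primitive cube root of unity and give $\Lambda=\ZZ[\zeta]^5$
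the hermitian form $|z_0|^2-|z_1|^2-\dots-|z_4|^2$. The positive lines in
$\CC^5$ form a ball $\cB\subset\PP^4$. A vector $v\in\Lambda$ of norm $-1$ is
called a short root, and $v^\perp\cap\cB$ is a \emph{short mirror}. The
\emph{triflection} in $v$ multiplies $v$ by $\zeta$ and fixes $v^\perp$. Let
$\Gamma$ be the group of isometries of $\Lambda$ which are the identity modulo
$\sqrt{-3}$. An automorphic form of weight $k$ is a holomorphic function on the
cone over $\cB$ which is homogeneous of degree $-k$ and transforms under
$\Gamma$ by a character. We use the following facts.
\begin{itemize}
\item[(a)] The Baily--Borel compactification of $\cB/\Gamma$, which adds 40
points, is isomorphic to $\cM$, and $\Gamma$ is generated by the triflections
(\cite{ACT}; see \cite{AF}, \S\S 1--3).
\item[(b)] There is an automorphic form $\chi$ of weight $4$ whose divisor is
the sum of the short mirrors, each with multiplicity one (\cite{B}; \cite{AF},
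Theorem 4.7).
\item[(c)] The map of Allcock and Freitag is defined by a ten dimensional space
$W$ of automorphic forms of weight $3$ with trivial character (\cite{AF},
\S 4).
\end{itemize}
We do not assume that the map in (c) is a morphism or that it is injective.

\subsection{Proposition.}\label{VW}
There is a linear isomorphism $W\to H^0(\cM,-K_\cM)$, $s\mapsto\xi_s$, with
$\xi_s/\xi_{s'}=s/s'$. Hence $\Phi$ is the map of Allcock and Freitag.

\ts
The form
$\Omega=\sum(-1)^iz_i\,dz_0\wedge\dots\wedge\widehat{dz_i}\wedge\dots\wedge dz_4$
is homogeneous of degree $5$. For $s\in W$, $s\neq0$, the function $s/\chi^2$
also has degree $-3+8=5$. So $\chi^2\Omega/s$ is a meromorphic $4$-form on
$\cB$. Let $\xi_s$ be the dual $4$-vector field, and $\xi_0=0$. In the chart
$z_0=1$,
$$
\xi_s=s\chi^{-2}\,\partial_{z_1}\wedge\dots\wedge\partial_{z_4}.
$$
It depends linearly on $s$, and its poles lie on the short mirrors and have
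order at most two.

Consider a triflection. After a unitary change of coordinates, which multiplies
$\Omega$ by a constant, it is given by $z_4\mapsto\zeta z_4$. It multiplies
$\Omega$ by $\zeta$. It multiplies $\chi$ by a constant, which must be $\zeta$
because $\chi$ has a simple zero along $z_4=0$. Thus it fixes
$\chi^2\Omega/s$, and by (a) the field $\xi_s$ is $\Gamma$-invariant.

Let $\eta$ be a holomorphic $4$-form on a smooth open subset of $\cB/\Gamma$,
and let $\varphi\,dz_1\wedge\dots\wedge dz_4$ be its pull-back to the ball.
Invariance under the triflection above means that
$\zeta\varphi(z_1,z_2,z_3,\zeta z_4)=\varphi(z_1,z_2,z_3,z_4)$, so $\varphi$ is
divisible by $z_4^2$. The pull-back therefore vanishes to order at least two
along every short mirror, and its pairing with $\xi_s$ is a $\Gamma$-invariant
holomorphic function. This shows that $\xi_s$ descends to a holomorphic
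$4$-vector field on the smooth locus of $\cB/\Gamma$.

The complement of this locus in the normal variety $\cM$ has codimension at
least two. So $\xi_s$ extends to a section of the reflexive sheaf
$\cO(-K_\cM)$, and this section is algebraic by GAGA. The resulting map
$W\to H^0(\cM,-K_\cM)$ is injective, and both spaces have dimension ten by (c),
\ref{basis} and \ref{anti}.
\qed

\section{The embedding}\label{emb}

\subsection{An affine chart.}\label{chart}
Let $X$ be the zero divisor on $\cM$ of the anticanonical section $h\theta$,
with $h$ as in \ref{basis}, and let $U$ be the complement of its support. As
$m_e(h)=4$, the divisor $X$ contains $\Dw$. The characters which occur in $h$
are given by the 16 roots $\pm u_1\pm u_2\pm u_3\pm u_4$. This set spans
$M\otimes\QQ$ and is stable under $-1$, so $\ord_\tau(h)<0$, and hence
$\ord_\tau(h)=-1$, for all $\tau\in S$. Thus $X$ contains none of these
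$V(\tau)$. (The divisor $X$ is one of the crosses of \cite{AF} and \cite{vG},
but we will not need this.)

We write $\CC[V/h]$ for the subalgebra of $\CC(T)$ generated by the $f/h$ with
$f\in V$.

\subsection{Proposition.}\label{affine}
The variety $U$ is affine, with coordinate ring $\CC[V/h]$.

\ts
Let $q:\cM\to\PP(1,2,3,4,5)$ be the quotient by $W(E_6)$. All translates of $X$
are anticanonical, so
$$
|W(E_6)|\cdot X\;\sim\;\sum_{\sigma\in W(E_6)}\sigma X\;=\;q^*q_*X.
$$
A nonzero effective divisor on a weighted projective space has a positive
multiple which is Cartier and ample. Since $q$ is finite, the same holds for
$X$, and so $U$ is affine.

Put $B=\CC[V/h]$. By \ref{anti} the functions $f/h=f\theta/h\theta$ with
$f\in V$ are regular on $U$, so $B\subset\CC[U]$.

We claim that $H\subset hB$. The $B$-module $hB$ contains $V$, and $B$ contains
$t_i=a_i/h=y_i/x_i$. Hence $hB$ contains, one after the other,
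\begin{gather*}
p_I=h\prod_{i\notin I}t_i,\qquad
x_iy_i=p_{\{i\}}-b_i,\qquad
1+x_i^2=t_i\cdot x_iy_i,\\
2=g-2p_\emptyset+\sum_i(1+x_i^2).
\end{gather*}
These functions span $H$ by \ref{coord}, which proves the claim.

Now let $f\in\CC[U]$. On $T$ it has poles only along zeros of $h$, so
$fh^n\in\CC[T]$ for some $n\geq 0$. By \ref{chart} we have $\ord_\tau(f)\geq0$
for $\tau\in S$, so $fh^n\in H_n$. Lemma \ref{roots} and the claim give
$H_n\subset h^nB$. Therefore $f\in B$.
\qed

\subsection{Theorem.}\label{main}
The rational map $\tT\dashrightarrow\PP^9$ given by a basis of $V$ induces a
$W(E_6)$-equivariant morphism $F:\cC\to\PP^9$. One has $F=\Phi\circ c$, where
$\Phi:\cM\to\PP^9$ is a closed embedding and is the map of Allcock and Freitag.
In particular, $F$ has image $\cM\subset\PP^9$ and contracts the 40 cusp
divisors to the 40 cusps.

\ts
Let $Z\subset\PP^9$ be the closure of the image of $\Phi$. A nonzero $f\in V$
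is a linear form on $\PP^9$, and the affine open set $Z_f=Z\cap\{f\neq0\}$ has
coordinate ring $\CC[V/f]$. So \ref{affine} says that $\Phi$ restricts to an
isomorphism $U\to Z_h$. By equivariance it restricts to an isomorphism
$\sigma U\to Z_{\sigma h}$ for every $\sigma\in W(E_6)$.

As $V$ is irreducible, the $\sigma h$ span $V$, and so the $Z_{\sigma h}$ cover
$Z$. The inverse maps $Z_{\sigma h}\to\sigma U$ all represent the rational map
$\Phi^{-1}$. They therefore glue to an isomorphism of $Z$ onto the open subset
$\bigcup\sigma U$ of $\cM$. Since $Z$ is projective, this subset is also
closed, so it is all of $\cM$. Thus $\Phi$ is a closed embedding.

On $\cC$ the rational map given by $V$ is then the morphism $\Phi\circ c$. It
is equivariant by \ref{weyl} and \ref{irr}, it contracts the cusp divisors to
the cusps by \ref{naruki}, and $\Phi$ is the map of Allcock and Freitag by
\ref{VW}.
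\qed

\end{document}
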